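# Surface Charge and the Direct Detection of Asymmetric Dark Matter Nuggets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scalar form factor of large, deeply bound nuggets of Asymmetric Dark Matter. Direct detection studies usually treat these states as uniform spheres, for which the squared form factor falls as $q^{-4}$ and low thresholds are strongly favored. We show that the scalar charge also has a thin surface shell. The resulting form factor has a closed form and an explicit error bound, both below and above saturation. Over a parametrically wide range of momenta its square falls only as $q^{-2}$. For a heavy mediator, the rate per unit target mass then depends logarithmically on the threshold and grows linearly with the mass number of the target. In our benchmarks the reach of liquid xenon in the nugget-nucleon cross section improves by factors of $5\times10^2$ to $2\times10^5$, although the same screening reduces the total charge at fixed couplings. If the binding scalar is lighter than about 1 MeV and xenon does not resolve the shell thickness, xenon outperforms a meV-threshold helium detector even for very large nuggets.

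## I. Introduction

Asymmetric Dark Matter (ADM) with an attractive Yukawa force can fuse into bound states with a very large number of constituents, known as nuggets [1–4]. Their scattering in a detector is coherent at small momentum transfer $q$ and is suppressed by a form factor once $q$ exceeds the inverse radius [5, 6]. How quickly this form factor falls determines which experiment is best placed to find them.

The systematic comparison of experiments is due to Coskuner, Grabowska, Knapen and Zurek [7]. They coupled a scalar mediator to the constituents and used the form factor of a uniform sphere, or top hat. For large nuggets and a heavy mediator they found that the reach is set by the ratio of exposure to threshold, with no advantage for heavy nuclei. A kilogram of superfluid helium can then outperform tons of xenon. Later work has addressed the failure of the Born approximation [8], the acceleration of nuclei by the binding field [9], and loosely bound composites [10]. Recent reviews are Refs. [11, 12].

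A scalar mediator, however, measures the scalar density $\langle\bar\chi\chi\rangle$, which differs from the number density when the constituents are relativistic. Wise and Zhang [2] pointed this out and showed that the total scalar charge is reduced. They evaluated the form factor numerically for a massless binding scalar, using an ansatz for the Fermi momentum. The depletion of the scalar density in a relativistic core also appears in studies of neutrino bound states [13]. Gresham, Lou and Zurek [3] solved the mean field equations that we use, and obtained nugget radii from their first integral. The binding field is known to be nearly constant inside a deeply bound nugget, with a Yukawa tail outside [3, 9].

Our starting point is that a field with this profile has a kink at the surface, so its source must contain a shell. The same happens for a conductor, or for the thin shell of a chameleon field [14]. We turn this observation into a controlled formula for the form factor, and find that the shell dominates the scattering over a wide range of $q$. To our knowledge this formula, the scattering regime it implies, and the resulting change in the ranking of experiments are new. The three regimes of Ref. [7] are recovered when the shell is negligible.

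The paper is organized as follows. In Sec. II we specify the model and derive the form factor. Secs. III and IV treat couplings to nucleons and to electrons, and Sec. V contains our conclusions. The error bound, the structure of the shell and the detector integrals are worked out in the appendices.

## II. Deeply bound Asymmetric Dark Matter

### A. Model and binding regime

We use the model of Refs. [3, 7],

$$
\mathcal L=\bar\chi\,(i\gamma^\mu\partial_\mu-m_\chi+g\varphi)\chi+\tfrac12(\partial\varphi)^2-W(\varphi)-\tfrac12G_V(\bar\chi\gamma^\mu\chi)^2,\qquad W=\tfrac12m_\varphi^2\varphi^2+\lambda\varphi^4 . \tag{1}
$$

Here $\lambda\ge0$, the contact term $G_V\ge0$ comes from a heavy repulsive vector, and $\alpha\equiv g^2/4\pi$. We refer to $\lambda=G_V=0$ as the minimal model. A separate scalar $\Phi$ connects the dark sector to nucleons or electrons,

$$
\mathcal L\supset \Phi\,(g_\chi\bar\chi\chi+g_n\bar nn+g_e\bar ee). \tag{2}
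$$

In the Thomas-Fermi mean field description, a nugget with $N_X$ constituents minimizes

$$
E=\int d^3r\left[\tfrac12(\nabla\varphi)^2+W+\tfrac12G_Vn^2+\frac1{\pi^2}\int_0^{k_F}\!dk\,k^2\sqrt{k^2+m_*^2}\right] \tag{3}
$$

at fixed $\int d^3r\,n=N_X$, where $n=k_F^3/3\pi^2$ and $m_*=m_\chi-g\varphi$. The field equation is

$$
-\nabla^2\varphi+W'(\varphi)=g\,n_s,\qquad n_s\equiv\langle\bar\chi\chi\rangle=\frac1{\pi^2}\int_0^{k_F}\!dk\,\frac{k^2m_*}{\sqrt{k^2+m_*^2}} . \tag{4}
$$

Fermions occupy the region where $m_*$ is below the chemical potential $\mu$, and there $\sqrt{k_F^2+m_*^2}+G_Vn=\mu$. The radius $R$ is therefore defined by $m_*(R)=\mu$. For a saturated nugget, $m_\varphi R\gg1$, the chemical potential equals the mass per constituent, called $\bar m_\chi$ in Ref. [7].

Our expansion parameter is

$$
\epsilon\equiv\mu/m_\chi , \tag{5}
$$

and we call a nugget deeply bound if $\epsilon\ll1$. The saturation density $\bar m_\chi^3/3\pi^2$ adopted in Ref. [7] is the small-$\epsilon$ limit of the minimal model, in which $\epsilon^4=3\pi m_\varphi^2/(2\alpha m_\chi^2)$ [3].

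The formation history also points to this regime. Fusion begins with $\chi\chi\to(\chi\chi)+\varphi$, which requires $m_\varphi$ to lie below the two-body binding energy $\alpha^2m_\chi/4$ [1, 4]. For saturated nuggets of the minimal model this gives

$$
\epsilon<0.74\,\alpha^{3/4},\qquad m_\varphi<0.34\,\alpha^{5/4}\mu . \tag{6}
$$

At weak coupling, such nuggets are necessarily deeply bound.

### B. Scalar charge of a nugget

Inside the nugget $0\le m_*\le\mu$. The field $\varphi$ therefore stays within a fraction $\epsilon$ of $m_\chi/g$, and at the surface it equals $\varphi_R=(m_\chi-\mu)/g$. We define a surface charge density and a bulk charge density by

$$
\Sigma\equiv|\varphi'(R)|/g,\qquad n_b\equiv W'(\varphi_R)/g , \tag{7}
$$

and from them two momentum scales,

$$
q_*\equiv n_b/\Sigma,\qquad \kappa\equiv\sqrt3\,g^2\Sigma/\mu . \tag{8}
$$

The shell will dominate for $q>q_*$, and $1/\kappa$ will be its thickness.

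In Appendix A we show that the Fourier transform of the scalar density is

$$
\tilde n_s(q)=4\pi R^2\Sigma\,j_0(qR)+4\pi R^3n_b\,\frac{j_1(qR)}{qR}+\Delta(q), \tag{9}
$$

where for all $q$

$$
|\Delta(q)|\le4\pi R^3B(qR)\left[\frac{\sqrt3\,q^2}{\kappa}\,\Sigma+\frac{3\epsilon}{(1-\epsilon)^3}\,n_b\right],\qquad B(y)=\min\left[\frac13,\frac{\sqrt{1+y^2}}{y^3}\right]. \tag{10}
$$

We also show that

$$
\kappa R\ge\sqrt3\,\frac{1-\epsilon}{\epsilon},\qquad \frac{\kappa}{q_*}\ge\frac{\sqrt3}{2}\,\frac{1-\epsilon}{\epsilon}. \tag{11}
$$

Eqs. (9)–(11) involve no approximation beyond Eq. (3), and hold for any $\lambda,G_V\ge0$.

The first term in Eq. (9) is a shell and the second is a top hat. Relative to their envelopes, the two pieces of Eq. (10) are $O(q/\kappa)$ and $O(\epsilon)$ respectively. By Eq. (11), every deeply bound nugget has a window $\max(1/R,q_*)\ll q\ll\kappa$ in which the shell dominates. Its endpoints differ by a factor of order $1/\epsilon$ or more.

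Up to these errors, the total scalar charge is $Q=4\pi R^2\Sigma/f$, and the form factor $F_X=\tilde n_s/Q$ is

$$
\boxed{\;F_X(q)=f\left[j_0(qR)+\frac{q_*}{q}\,j_1(qR)\right],\qquad f=\frac{3}{3+q_*R}\;} \tag{12}
$$

Here $f$ is the fraction of the charge carried by the shell. The top hat $3j_1(qR)/qR$ is the limit $q_*\to\infty$.

For $\lambda=0$ and any $G_V$, the exterior field is $\varphi_R(R/r)e^{-m_\varphi(r-R)}$, so that

$$
q_*=m_\varphi\,\frac{x}{1+x},\qquad x\equiv m_\varphi R . \tag{13}
$$

Well below saturation $f\to1$, and the mediator sees a hollow sphere. In saturation $q_*\to m_\varphi$ and $f\to3/x$. The shell then holds little of the charge, but it still dominates the amplitude for $q>m_\varphi$.

In the minimal model the shell can be resolved explicitly (Appendix B). To leading order in $\epsilon$,

$$
\kappa=\sqrt{\frac{2\alpha}{\pi}}\,\mu,\qquad R=\frac1\mu\left(\frac{9\pi N_X}{4}\right)^{1/3},\qquad \epsilon=\frac{\sqrt3\,(1+x)}{\kappa R}, \tag{14}
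$$

$$
Q=\frac{3\epsilon N_X}{2f(1+x)},\qquad M_X=\frac34N_X\mu\left[1+\frac{1}{f(1+x)}\right]. \tag{15}
$$

Saturation thus requires only $\epsilon\gtrsim\alpha^{-1/2}N_X^{-1/3}$, so $m_\chi$ and $\mu$ can be far apart in a large nugget.

The finite thickness multiplies the shell amplitude by a function $G(q/\kappa)$ with no free parameters. It satisfies

$$
1-1.26\,k^2\le|G(k)|^2\le1,\qquad |G(k)|^2\to\frac{2\pi}{\sqrt3\,k^5}\quad(k\to\infty). \tag{16}
$$

### C. Direct detection of deeply bound nuggets

In the conventions of Ref. [7], the cross section on a target with structure function $S(q,\omega)$ is

$$
\frac{d\sigma}{dq\,d\omega}=\bar\sigma_0\,\frac{q}{2v^2\mu_{Xt}^2}\,|F_{\rm med}(q)|^2\,|F_X(q)|^2\,S(q,\omega). \tag{17}
$$

Here $\mu_{Xt}$ is the nugget-nucleon or nugget-electron reduced mass, and $F_{\rm med}=1$ or $q_0^2/q^2$ for a heavy or light $\Phi$. Limits are quoted on $\bar\sigma_0$, the cross section of a point particle with the same total charge.

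For $1/R\ll q\lesssim\kappa$ we average over the diffraction pattern and obtain

$$
\overline{|F_X|^2}=\frac{f^2}{2R^2}\,\frac{q_*^2+q^2}{q^4}\,|G(q/\kappa)|^2 , \tag{18}
$$

to be compared with $9/(2q^4R^4)$ for the top hat. Consider any experiment whose accepted events lie in this range and whose response is smooth on the scale $1/R$. At equal $\bar\sigma_0$, $M_X$ and $R$, its rate $\Gamma$ is related to the top-hat rate by

$$
\frac{\Gamma}{\Gamma_{\rm TH}}=(1-f)^2+\left(\frac{fR\,\bar q}{3}\right)^2\;\xrightarrow{\;q_*R\gg1\;}\;1+\frac{\bar q^{\,2}}{q_*^2},\qquad \bar q^{\,2}\equiv\big\langle q^2|G|^2\big\rangle_{\rm TH}. \tag{19}
$$

The average is taken over the accepted top-hat events. Eq. (19) holds for any target, halo model, efficiency and $F_{\rm med}$, and the limit on $\bar\sigma_0$ is stronger by this factor.

The translation to Lagrangian couplings also changes, because $\bar\sigma_0$ is proportional to $Q^2$ [2], whereas Ref. [7] uses $N_X^2$. From Eqs. (14), (15) and (18),

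$$
\frac{Q^2\,\overline{|F_X|^2}}{N_X^2\,\overline{|F_{\rm TH}|^2}}=\frac34\,\frac{q_*^2+q^2}{\kappa^2}\,|G|^2 . \tag{20}
$$

At fixed $g_\chi g_n$ the rates are therefore lower than the $N_X^2$ top-hat estimate, and the loss is largest at low threshold. The ranking of experiments is the same whichever quantity is held fixed.

### D. Range of validity

The Thomas-Fermi description of the shell requires it to be thicker than the Fermi wavelength, $(\kappa/\mu)^2=2\alpha/\pi\ll1$. We treat $\Phi$ as a probe, which requires $g_\chi^2/(q^2+m_\Phi^2)\ll g^2/(q^2+m_\varphi^2)$ for $1/R\lesssim q\lesssim\kappa$. We keep only elastic scattering, since excitation of the nugget [5, 9] can only add events.

As in Refs. [2, 3, 7, 9], the Dirac sea is not included separately, so $W$ is the full effective potential. A $\chi$ loop alone would contribute of order $m_\chi^4/16\pi^2$ to it. Deep binding needs this contribution to be cancelled, and we inherit that assumption from the model. We also set the $\Phi$–$\varphi$ mixing to zero. For $\lambda=0$, a small mixing adds an amplitude proportional to $\tilde n_s/(q^2+m_\varphi^2)$. This only changes $F_{\rm med}$, so Eq. (19) still applies.

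For $\epsilon=O(1)$, as in ordinary nuclei, the window in Eq. (11) need not exist and we claim no enhancement.

## III. Nucleon couplings

### A. Nuclear recoils

For a nucleus of mass number $A$ and mass $m_N$, the structure function is $S=A^2F_N^2(q)\,\delta(\omega-q^2/2m_N)$. To display the scaling we first take a single speed $v_0$, $M_X\gg m_N$ and $F_N=1$, with $q_{\max}\ll\kappa$. The threshold fixes $q_{\min}=\sqrt{2m_NE_{\rm thres}}$.

For a heavy mediator, Eq. (17) gives

$$
\sigma^{\rm heavy}_{NR}=\frac{\bar\sigma_0A^2}{2v_0^2m_n^2R^2}\,\big[H(q_{\max}R)-H(q_{\min}R)\big],\qquad H(y)\equiv\int_0^ydt\,t\,F_X^2(t/R). \tag{21}
$$

The integral follows from $(j_0^2)'=-2j_0j_1$ and $(j_0^2+j_1^2)'=-4j_1^2/y$:

$$
H(y)=f^2\left[\tfrac12\,{\rm Cin}(2y)+q_*R\,\big(1-j_0^2(y)\big)+\tfrac14(q_*R)^2\big(1-j_0^2(y)-j_1^2(y)\big)\right], \tag{22}
$$

where ${\rm Cin}(z)=\int_0^z dt\,(1-\cos t)/t$. There are four regimes:

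- **Region I:** $q_{\max}R\ll1$. The nugget is point-like and $H=y^2/2$.
- **Region II:** $q_{\min}R\ll1\ll q_{\max}R$. Part of the phase space is coherent.
- **Region III:** $1/R\ll q_{\min}\ll q_*$. The edge of the bulk charge dominates.
- **Region IV:** $\max(1/R,q_*)\ll q_{\min}$. The shell dominates.

For $q_{\max}\gg q_{\min}$, the last three give

$$
\sigma^{\rm heavy}_{NR}\approx\frac{\bar\sigma_0A^2f^2}{8v_0^2m_n^2R^2}\times
\begin{cases}
(q_*R)^2+4q_*R+2\ln(2e^{\gamma_E}q_{\max}R)&\text{Region II}\\[2pt]
q_*^2/q_{\min}^2&\text{Region III}\\[2pt]
\ln(q_{\max}^2/q_{\min}^2)&\text{Region IV.}
\end{cases} \tag{23}
$$

Since $fq_*\to3/R$ as $q_*\to\infty$, Regions I–III reduce to the results of Ref. [7]. Region IV is new. Dividing by $m_N$, the rate per unit target mass scales as $1/E_{\rm thres}$ in Region III, with no dependence on $A$. In Region IV it scales as $A\ln(E_{\max}/E_{\rm thres})$. Lowering the threshold therefore gains only a logarithm until $E_{\rm thres}$ reaches $\max(q_*^2,R^{-2})/2m_N$.

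For a light mediator and $q_{\min}R\gg1$, Eq. (18) gives

$$
\sigma^{\rm light}_{NR}\approx\frac{\bar\sigma_0\,q_0^4A^2f^2}{48\,v_0^2m_n^2R^2}\left[\frac{2q_*^2}{q_{\min}^6}+\frac{3}{q_{\min}^4}\right]. \tag{24}
$$

The first term is the Region III result of Ref. [7]. The shell softens the threshold dependence from $E_{\rm thres}^{-3}$ to $E_{\rm thres}^{-2}$, so low thresholds remain strongly favored in this case.

### B. Collective modes

For single acoustic phonons with sound speed $c_s$, the spectrum is $d\sigma/dq\propto q^2|F_{\rm med}F_X|^2$ between $q_{\min}=E_{\rm thres}/c_s$ and $q_c\approx1$ keV [7]. When $q_{\min}R\gg1$, Eq. (19) applies with

$$
\bar q^{\,2}=q_{\min}q_c\quad\text{(heavy mediator)},\qquad \bar q^{\,2}\approx\tfrac53\,q_{\min}^2\quad\text{(light mediator)}. \tag{25}
$$

These momenta are below a keV. Phonon projections for $\bar\sigma_0$ are therefore unchanged unless $q_*\lesssim1$ keV.

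### C. Results

We now compare experiments for a heavy mediator. To isolate the effect of the form factor, we use the exposures, energy windows and event counts of Ref. [7], listed in Table I. We restore the Helm form factor for xenon, and take $v_0=220$ km/s and a nugget density of $0.3$ GeV/cm$^3$.

| Target | Exposure $\mathcal E$ (kg-yr) | Window | $N_{\rm events}$ | $q_{\min}$ | $\bar q$ |
|---|---|---|---|---|---|
| Liquid Xe | $1.5\times10^4$ | 5–75 keV | 10 | 35 MeV | 48 MeV |
| Si | 1 | 10 meV–1 eV | 3 | 23 keV | 49 keV |
| Superfluid He | 1 | 1–100 meV | 3 | 2.7 keV | 5.9 keV |

*Table I. Nuclear recoil benchmarks. The last column assumes $G=1$. For xenon, the shell thickness lowers $\bar q^{\,2}$ by a fraction of at most $(64\ {\rm MeV}/\kappa)^2$; see Appendix C.*

For saturated nuggets with $\lambda=0$ and $\kappa\gg64$ MeV, the xenon reach in $\bar\sigma_0$ improves by

$$
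\frac{\Gamma}{\Gamma_{\rm TH}}\bigg|_{\rm Xe}=1+\left(\frac{48\ {\rm MeV}}{m_\varphi}\right)^2 . \tag{26}
$$

For the 10 GeV constituents of Ref. [7] and $\alpha=0.01$, Eq. (6) requires $m_\varphi<11$ MeV. The gain is then at least a factor of 20.

When $q_{\min}R\gg1$ for all three targets, their sensitivities are proportional to

$$
\mathcal M=\frac{\mathcal EA}{N_{\rm events}}\left[I_0+\frac{q_*^2}{q_{\min}^2}I_{-1}\right],\qquad I_k\equiv\int d\ln E\left(\frac{E}{E_{\rm thres}}\right)^kF_N^2 . \tag{27}
$$

With $\mathcal E$ in kg-yr and $q_*$ in MeV,

$$
\mathcal M_{\rm Xe}=1.9\times10^5+80\,q_*^2,\qquad \mathcal M_{\rm Si}=43+1.8\times10^4q_*^2,\qquad \mathcal M_{\rm He}=6.1+1.8\times10^5q_*^2 . \tag{28}
$$

The top hat keeps only the $q_*^2$ terms, and predicts that helium is about 2000 times more sensitive than xenon. With the shell, xenon overtakes silicon for $q_*<3.3$ MeV and helium for $q_*<1.0$ MeV. At small $q_*$ it is $3\times10^4$ times more sensitive than helium.

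This reversal does not rely on helium being in the asymptotic regime. Since $|j_0(y)|\le1/y$ and $|j_1(y)|\le1.07/y$, the Cauchy-Schwarz inequality shows that the square of Eq. (12) never exceeds 4.3 times Eq. (18) with $G=1$. The helium and silicon sensitivities are thus at most 4.3 times those in Eq. (28), for any $R$. In the minimal model $q_*\le m_\varphi$. It follows that for $m_\varphi\le0.4$ MeV and $\kappa\ge250$ MeV, xenon is the most sensitive of the three at every radius $R\gg6$ fm.

| $\mu$ | $m_\varphi$ | $M_X$ (GeV) | $f$ | Xe reach, top hat (cm$^2$) | Xe reach, this work (cm$^2$) | Xe/He, top hat | Xe/He, this work |
|---|---|---|---|---|---|---|---|
| 10 GeV | 1 MeV | $1.1\times10^{13}$ | 0.70 | $6.4\times10^{-30}$ | $1.3\times10^{-32}$ | $3\times10^4$ | $1\times10^7$ |
| 10 GeV | 1 MeV | $1.0\times10^{16}$ | 0.14 | $5.8\times10^{-23}$ | $3.0\times10^{-26}$ | 3 | $5\times10^3$ |
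| 1 GeV | 0.1 MeV | $1.1\times10^{12}$ | 0.70 | $6.4\times10^{-27}$ | $1.4\times10^{-31}$ | 3 | $1\times10^5$ |
| 1 GeV | 0.1 MeV | $1.0\times10^{15}$ | 0.14 | $5.8\times10^{-20}$ | $3.2\times10^{-25}$ | $2\times10^{-3}$ | $4\times10^2$ |

*Table II. Projected reach in $\bar\sigma_0$, and the ratio of xenon to helium sensitivity, in the minimal model with $\alpha=0.1$. The rows alternate between $N_X=10^{12}$ and $10^{15}$. The top hat has the same mass and radius as the nugget.*

Table II shows four examples, in which $N_X$ is a free parameter as in Ref. [7]. They have $\epsilon\approx10^{-3}$ and $m_\chi$ of about 1 to 14 TeV, and all satisfy $m_\varphi<\alpha^2m_\chi/4$. In the last row the top hat favors helium by a factor of about 500, whereas xenon is in fact better by a factor of about 400.

The single-scattering Born treatment is reliable at these points. At the quoted reach, the total cross section on a xenon nucleus is below $10^{-5}\,\pi R^2$. The probability of a recoil above threshold is at most about 1% per meter of liquid. The reach also lies at least eight orders of magnitude below the collider bound of Ref. [7], evaluated with $N_X$ replaced by $Q$.

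The same integrals convert a xenon limit $\sigma_{\rm pt}$ on point-like dark matter into a limit on nuggets of the same mass. In Region IV, for the window of Table I and $\kappa\gg64$ MeV,

$$
\bar\sigma_0<\sigma_{\rm pt}\left(\frac{80\ {\rm MeV}\times R}{f}\right)^2 , \tag{29}
$$

in place of the top-hat result $\sigma_{\rm pt}\,(36\ {\rm MeV}\times R)^4$. The improvement therefore carries over to current data such as those of LZ [15]. A precise recast would include the experimental efficiency in the $I_k$, which we have not done.

For the 10 MeV constituents of Ref. [7], the xenon threshold lies far above $\kappa$ and we make no prediction for it. The ranking of the low threshold detectors changes, however. At $\alpha=0.01$ we have $\kappa=0.8$ MeV, and Eq. (6) gives $m_\varphi<11$ keV. By Eq. (28), silicon is more sensitive than helium to large nuggets once $q_*<15$ keV. It is therefore the better target throughout this range, although the top hat favors helium by a factor of 10.

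## IV. Electron couplings

Eq. (19) applies equally to a scalar mediator that couples to electrons, and it can be bounded without knowing the electronic structure function. An energy deposit $\omega$ requires $q\ge\omega/v_{\max}$, where $v_{\max}=790$ km/s in the halo model of Ref. [7]. For saturated nuggets with $\lambda=0$, and accepted events in the range $1/R\ll q\ll\kappa$,

$$
\frac{\Gamma}{\Gamma_{\rm TH}}\ge1+\left(\frac{E_{\rm thres}}{m_\varphi v_{\max}}\right)^2 . \tag{30}
$$

As an example, take $\mu=10$ MeV, $\alpha=0.01$ and $m_\varphi=1$ keV. At fixed $\bar\sigma_0$, the xenon ionization signal above 60 eV grows by at least a factor of 500. The signal in silicon with a 4.7 eV threshold grows by at least a factor of 4.

A dark photon couples to the number density, which has no shell. For that mediator the top hat remains correct at $q\ll\kappa$. The spectrum of a deeply bound nugget thus depends on the spin of the mediator, even though the scattering is non-relativistic.

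## V. Conclusions

A deeply bound ADM nugget screens scalar charge from its interior and carries a shell of it at the surface. We have derived the resulting form factor, Eq. (12), with a bound on its error, and computed the direct detection rates. For a scalar mediator:

- Experiments with momentum transfers below $q_*$ are described by the top hat, with $Q$ in place of $N_X$.
- Experiments that probe $\max(1/R,q_*)\ll q\lesssim\kappa$ see the shell. Their reach in $\bar\sigma_0$ is stronger by the factor in Eq. (19), which exceeds $10^5$ in one of our benchmarks.
- In that regime and for a heavy mediator, exposure and nuclear mass matter more than threshold. Liquid xenon can then be the best probe of nuggets for which the top hat favors meV-threshold detectors.

Two extensions seem worthwhile. The rates should be folded with the size distribution produced by fusion, which can now include deeply bound nuggets below saturation. The region $q\gtrsim\mu$, which is relevant for light constituents in xenon, requires a treatment of the surface beyond the Thomas-Fermi approximation.

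## Appendix A: Shell decomposition and error bound

**Shape of the ground state.** Replacing $\varphi$ by $\min(|\varphi|,m_\chi/g)$ raises no term in Eq. (3), so we may take $0\le m_*\le m_\chi$. After minimizing over $n$ at fixed $N_X$, all terms except the gradient depend on $\varphi$ only through the volumes of its level sets. Symmetric decreasing rearrangement preserves these volumes and does not increase $\int(\nabla\varphi)^2$, by the Pólya-Szegő inequality [16]. We may therefore take $\varphi$ to be radial and non-increasing.

**Decomposition.** Let $h=(\varphi-\varphi_R)\,\theta(R-r)$. This function is continuous and non-increasing, with $0\le h\le\mu/g$. The difference $\varphi-h$ is constant for $r<R$ and solves $\nabla^2\varphi=W'$ for $r>R$. Its slope jumps from $0$ to $-g\Sigma$ at $R$, so

$$
-\nabla^2(\varphi-h)=g\Sigma\,\delta(r-R)-W'(\varphi)\,\theta(r-R). \tag{A1}
$$

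Inserting this in Eq. (4) gives

$$
n_s=\Sigma\,\delta(r-R)+n_b\,\theta(R-r)+\frac{-\nabla^2h+w}{g},\qquad w\equiv\big[W'(\varphi)-W'(\varphi_R)\big]\theta(R-r). \tag{A2}
$$

The Fourier transform is Eq. (9), with $\Delta=(q^2\tilde h+\tilde w)/g$.

**Remainder.** Let $a(r)$ be continuous, non-increasing and zero for $r\ge R$. It is a superposition of top hats, $a(r)=\int_0^Rds\,|a'(s)|\,\theta(s-r)$, and so

$$
\tilde a(q)=4\pi\int_0^Rds\,|a'(s)|\,\frac{\sin qs-qs\cos qs}{q^3}. \tag{A3}
$$

The modulus of the fraction is at most $s^3/3$ and at most $\sqrt{1+q^2s^2}/q^3$. Both bounds increase with $s$, so $|\tilde a|\le4\pi R^3B(qR)\,a(0)$.

This applies to $h$, and also to $w$ because $W''\ge0$. For $h$ we have $h(0)/g\le\mu/g^2=\sqrt3\,\Sigma/\kappa$. For $w$, set $\varphi_0=m_\chi/g$. The potential obeys $\varphi_0W''(\varphi_0)\le3W'(\varphi_0)\le3W'(\varphi_R)/(1-\epsilon)^3$, and hence

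$$
\frac{w(0)}{g}\le\frac{\mu\,W''(\varphi_0)}{g^2}\le\frac{3\epsilon}{(1-\epsilon)^3}\,n_b . \tag{A4}
$$

These two estimates give Eq. (10).

**Separation of scales.** Outside the nugget $(r^2\varphi')'=r^2W'\ge0$, so $|\varphi'(r)|\le g\Sigma R^2/r^2$. Integrating from $R$ to infinity gives $\varphi_R\le g\Sigma R$. Since

$$
\frac{g\Sigma}{\varphi_R}=\frac{\kappa}{\sqrt3}\,\frac{\epsilon}{1-\epsilon}, \tag{A5}
$$

this is the first inequality in Eq. (11). Multiplying the exterior equation by $\varphi'$ and integrating gives

$$
\tfrac12g^2\Sigma^2=W(\varphi_R)+2\int_R^\infty\frac{dr}{r}\,\varphi'^2\ \ge\ W(\varphi_R)\ \ge\ \tfrac14\varphi_RW'(\varphi_R). \tag{A6}
$$

Thus $q_*\le2g\Sigma/\varphi_R$, which is the second inequality.

## Appendix B: Structure of the shell

We work in the minimal model. Define $u=m_*/\mu$, $s=\sqrt{1-u^2}$ and $\kappa_0^2=g^2\mu^2/2\pi^2$. The scalar density is $n_s=\mu^3\nu(u)/2\pi^2$ and the Fermi pressure is $\mu^4p(u)/12\pi^2$, where

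$$
\nu=us-u^3\,{\rm artanh}\,s,\qquad p=s\left(1-\tfrac52u^2\right)+\tfrac32u^4\,{\rm artanh}\,s,\qquad \frac{dp}{du}=-6\nu . \tag{B1}
$$

In the variable $\zeta=\kappa_0(r-R)$, Eq. (4) reads

$$
u''=\nu(u)-\frac{2u'}{\kappa_0r}-\frac{gW'}{\mu\kappa_0^2},\qquad u(0)=1,\quad u'(0)=\frac{\kappa}{\sqrt3\,\kappa_0}. \tag{B2}
$$

The last two terms in the differential equation are non-positive. Multiplying by $u'$ and integrating gives $u'(0)^2\le2\int_0^1\nu\,du=1/3$, that is, $\kappa\le\kappa_0$. Together with Eq. (11), this shows that both terms are $O(\epsilon)$ near the surface.

We drop them and match to the relativistic core, where $u=O(\epsilon)$. The first integral, which was also used in Ref. [3], is

$$
u'=\sqrt{\frac{1-p(u)}{3}} . \tag{B3}
$$

At $u=1$ it gives $\kappa=\kappa_0$. The core has $k_F=\mu$, which fixes $R$ in terms of $N_X$. The exterior solution gives $g^2\Sigma=m_\chi(1+x)/R$. These three statements are Eq. (14), whose limits $x\to0$ and $x\to\infty$ agree with Ref. [3]. Eq. (15) follows from $Q=4\pi R^2\Sigma/f$, and from adding the Fermi energy $\tfrac34N_X\mu$ to the field energy $2\pi\varphi_R^2R\,(1+x+x^2/3)$.

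The shell charge is distributed in $\zeta$ with the positive, normalized weight $\sqrt3\,u''$. We define

$$
G(k)=\sqrt3\int_{-\infty}^0d\zeta\,u''(\zeta)\,e^{ik\zeta}. \tag{B4}
$$

For $qR\gg1$ the form factor is then $F_X=(f/qR)\,{\rm Im}\big[e^{iqR}(G-iq_*/q)\big]$. Averaging its square gives Eq. (18), up to relative corrections $O(q_*/\kappa)=O(\epsilon)$ for $q\lesssim\kappa$.

Integration by parts gives the first two moments of the weight,

$$
\langle\zeta\rangle=-\sqrt3,\qquad\langle\zeta^2\rangle=6\int_0^1\frac{u\,du}{\sqrt{1-p(u)}}=4.26 . \tag{B5}
$$

The last number follows from Simpson's rule: the integrand equals $0.577$, $0.605$, $0.673$, $0.794$ and $1$ at $u=0,\tfrac14,\tfrac12,\tfrac34,1$. The variance is therefore $1.26$. Writing $|G|^2=\langle\cos k(\zeta-\zeta')\rangle$ for two independent draws, and using $\cos t\ge1-t^2/2$, gives the bounds in Eq. (16). As a check, the mean depth $\sqrt3/\kappa$ produces a relative correction $\sqrt3\,q/\kappa$ to the shell amplitude, which saturates the first term of Eq. (10).

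Near the edge $\nu\to\tfrac23s^3$ and $s^2\to2|\zeta|/\sqrt3$. The weight there is $(2/\sqrt3)^{5/2}|\zeta|^{3/2}$, so $|G|\to(2/\sqrt3)^{5/2}\,\Gamma(5/2)\,k^{-5/2}$. This is the limit quoted in Eq. (16). None of our rate estimates uses this tail.

## Appendix C: Detector integrals

For xenon we take $A=131$, $m_N=122$ GeV, and the Helm form factor of Ref. [7], with radius $1.2A^{1/3}$ fm and skin depth $0.9$ fm. At $E=5$, $10$, $20$, $40$ and $80$ keV, $F_N^2$ equals $0.769$, $0.587$, $0.331$, $0.089$ and $0.001$. The range above 75 keV is negligible. Simpson's rule in $\ln E$ gives

$$
I_{-1}=0.50,\qquad I_0=0.96,\qquad I_1=2.5 . \tag{C1}
$$

For silicon and helium $F_N=1$, so that $I_{-1}=0.99$ and $I_0=\ln100$.

For $G=1$ we have $\bar q^{\,2}=q_{\min}^2I_0/I_{-1}$. By Eq. (16), the shell thickness lowers $I_0$ by a fraction of at most $1.26\,q_{\min}^2I_1/(\kappa^2I_0)$. For xenon this is $(64\ {\rm MeV}/\kappa)^2$, and we apply the full reduction in Table II.

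The expected number of events is

$$
N=\frac{\rho_Xv_0}{M_X}\,\frac{\mathcal E}{m_N}\,\frac{\bar\sigma_0A^2}{2v_0^2m_n^2R^2}\,J,\qquad J\equiv R^2\int dq\,q\,F_X^2F_N^2 , \tag{C2}
$$

where $\rho_X$ is the local nugget mass density. For a point particle $J=\tfrac12(q_{\min}R)^2I_1$. For $q_{\min}R\gg1$, the top hat has $J=\tfrac94I_{-1}/(q_{\min}R)^2$, and the nugget has $J=\tfrac14f^2\,(I_0+q_*^2I_{-1}/q_{\min}^2)$. These expressions give Eqs. (27)–(29).

For helium in Table II, $q_{\min}R$ is not large and we use Eq. (22). The values entering that table are:

| Row | $R$ (MeV$^{-1}$) | $J_{\rm Xe}$ | $J_{\rm Xe}$, top hat | $J_{\rm He}$ | $J_{\rm He}$, top hat |
|---|---|---|---|---|---|
| 1 | 1.92 | 0.119 | $2.49\times10^{-4}$ | $1.36\times10^{-3}$ | $1.36\times10^{-3}$ |
| 2 | 19.2 | $4.77\times10^{-3}$ | $2.49\times10^{-6}$ | 0.132 | 0.132 |
| 3 | 19.2 | 0.111 | $2.49\times10^{-6}$ | 0.130 | 0.132 |
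| 4 | 192 | $4.46\times10^{-3}$ | $2.49\times10^{-8}$ | 1.84 | 2.02 |

The ratio of xenon to helium sensitivity is $1.47\times10^5\,J_{\rm Xe}/J_{\rm He}$.

## References

[1] M. B. Wise and Y. Zhang, Phys. Rev. D 90, 055030 (2014), arXiv:1407.4121.

[2] M. B. Wise and Y. Zhang, JHEP 02 (2015) 023, arXiv:1411.1772.

[3] M. I. Gresham, H. K. Lou and K. M. Zurek, Phys. Rev. D 96, 096012 (2017), arXiv:1707.02313.

[4] M. I. Gresham, H. K. Lou and K. M. Zurek, Phys. Rev. D 97, 036003 (2018), arXiv:1707.02316.

[5] E. Hardy, R. Lasenby, J. March-Russell and S. M. West, JHEP 07 (2015) 133, arXiv:1504.05419.

[6] A. Butcher, R. Kirk, J. Monroe and S. M. West, JCAP 10 (2017) 035, arXiv:1610.01840.

[7] A. Coskuner, D. M. Grabowska, S. Knapen and K. M. Zurek, Phys. Rev. D 100, 035025 (2019), arXiv:1812.07573.

[8] M. C. Digman, C. V. Cappiello, J. F. Beacom, C. M. Hirata and A. H. G. Peter, Phys. Rev. D 100, 063013 (2019), arXiv:1907.10618.

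[9] J. F. Acevedo, J. Bramante and A. Goodman, Phys. Rev. D 105, 023012 (2022), arXiv:2108.10889.

[10] J. F. Acevedo, Y. Boukhtouchen, J. Bramante, C. Cappiello, G. Mohlabeng and N. Tyagi, arXiv:2408.03983.

[11] J. Bramante, arXiv:2602.23708.

[12] P. Asadi, A. Batz and G. D. Kribs, arXiv:2606.30760.

[13] A. Yu. Smirnov and X.-J. Xu, JHEP 08 (2022) 170, arXiv:2201.00939.

[14] J. Khoury and A. Weltman, Phys. Rev. Lett. 93, 171104 (2004).

[15] J. Aalbers et al. (LZ Collaboration), Phys. Rev. Lett. 135, 011802 (2025).

[16] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Sec. 7.17.
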